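\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Isolation of Euclidean minima]{Isolation of Euclidean minima and inhomogeneous spectra of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H50, 11J20, 11R52, 37A44}
\keywords{Euclidean minimum, inhomogeneous spectrum, CM field, division algebra, toral automorphism}

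\begin{abstract}
Let $D$ be a number field or, more generally, a division algebra of finite dimension over $\Q$. We consider an $S$-integral lattice in $D$ whose group of units is not virtually cyclic. We prove that its Euclidean minimum and all the successive minima are rational and isolated, and we identify their limit. For rings of integers of unit rank at least two this settles the last open case, that of sextic CM fields. We also show that the inhomogeneous spectrum of every sextic CM field contains irrational numbers. For a totally definite quaternion algebra over a cubic or quartic field it contains an interval.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $K$ be a number field with ring of integers $\OO_K$, and let $N$ be the absolute value of the norm form on $K\otimes\R$. For $x\in K\otimes\R$ one puts
\[
m(x)=\inf_{\lambda\in\OO_K}N(x-\lambda).
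\]
The sets $m(K)$ and $m(K\otimes\R)$ are the \textit{Euclidean spectrum} and the \textit{inhomogeneous spectrum} of $K$. Their suprema are the \textit{Euclidean minimum} and the \textit{inhomogeneous minimum}. The Euclidean minimum measures how far $\OO_K$ is from being Euclidean for the norm.

In 1952 Barnes and Swinnerton-Dyer \cite{BSD} proved that the two minima of a real quadratic field are equal. They conjectured that the common value is rational, is taken at a point of $K$, and is an isolated point of the spectrum. The same questions have been studied for arbitrary number fields; see the survey \cite{Le}.

The function $m$ is invariant under the units of $K$, which act by automorphisms on the torus $(K\otimes\R)/\OO_K$. When the unit rank is at least two, this action has the rigidity properties found by Furstenberg \cite{F} and Berend \cite{B1,B2}. Cerri \cite{C} deduced that the two minima are then equal and rational. He also proved isolation and the equality of the two spectra, provided that $K$ is not a CM field.

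For a CM field there are infinitely many invariant subtori, and Cerri's proof of isolation does not apply. Shapira and Wang \cite{SW} proved isolation and the equality of the spectra for CM fields of unit rank at least three. They used the classification of closed invariant sets due to Lindenstrauss and Wang \cite{LW}. That classification is false in rank two, and so the CM fields of degree six were left open.

The problem has been extended in two directions. McGown \cite{McG} proved rationality of the minimum for ideals of $S$-integers with $|S|\geq3$, leaving isolation aside. Bayer-Fluckiger, Cerri and Chaubert \cite{BCC} developed the theory of Euclidean and inhomogeneous minima for orders in division algebras. Here we prove isolation in a framework which contains all these cases, under the sole assumption that the unit group is not virtually cyclic. Our arguments do not reach the original conjecture on real quadratic fields.

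We fix the following notation. Let $D$ be a division algebra of finite dimension over $\Q$, possibly commutative, with center $K$ and reduced norm $\Nrd$. Let $S$ be a finite set of places of $K$ containing the set $S_\infty$ of archimedean places, and let $\OO_{K,S}$ be the ring of $S$-integers. A \textit{lattice} in $D$ is a finitely generated $\OO_{K,S}$-submodule $\Lambda$ which spans $D$ over $\Q$. We put
\[
V=\prod_{v\in S}D\otimes_KK_v,\qquad X=V/\Lambda,\qquad
N(x)=\prod_{v\in S}|\Nrd x_v|_v,
\]
the absolute values being normalized by the product formula. The group $X$ is compact, and it is a torus if $S=S_\infty$. The points of $D/\Lambda$ are called \textit{rational}. The function
\[
m(x)=\inf_{\lambda\in\Lambda}N(x-\lambda)
\]
is upper semicontinuous on $X$. The two spectra of $\Lambda$ are $m(D/\Lambda)$ and $m(X)$. The \textit{unit group} of $\Lambda$ is
\[
\Gamma=\{\gamma\in D^\times:\gamma\Lambda=\Lambda\}.
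\]

Suppose that $D$ is a CM field or a totally definite quaternion algebra, and let $F$ be the maximal totally real subfield of $K$. We call $(D,S)$ \textit{definite} if, moreover, $D\otimes_FF_v$ is a division algebra for each place $v$ of $F$ lying below $S$. This last condition is automatic when $S=S_\infty$.

Our first result describes the top of the spectrum.

\begin{theorem}\label{main}
Assume that $\Gamma$ is not virtually cyclic. Then there are rational numbers $M_1>M_2>M_3>\cdots$, converging to a rational number $M_\infty\geq0$, with the following properties.
\begin{itemize}
\item[(i)] The elements of $m(X)$ greater than $M_\infty$ are exactly the $M_i$.
\item[(ii)] Each $M_i$ is taken at finitely many points of $X$. These points are rational, and at each of them the infimum defining $m$ is attained.
\item[(iii)] One has $M_\infty>0$ if and only if $(D,S)$ is definite.
\end{itemize}
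In particular, the Euclidean and inhomogeneous minima of $\Lambda$ are equal, rational and isolated.
\end{theorem}

\begin{corollary}
The Euclidean minimum of every number field of unit rank at least two is isolated. The same holds for every fractional ideal of a ring of $S$-integers with $|S|\geq3$.
\end{corollary}

In the definite case $M_\infty$ is given by formula \eqref{limit} below. Our second result shows that the spectrum below $M_\infty$ need not be rational, or even countable.

\begin{theorem}\label{low}
Let $S=S_\infty$ and let $\Lambda$ be any lattice in $D$.
\begin{itemize}
\item[(a)] Suppose that $D$ is a totally definite quaternion algebra over a field of degree $2$, $3$ or $4$, or a quartic CM field. Then $m(X)$ contains an interval $[0,c]$ with $c>0$.
\item[(b)] Suppose that $D$ is a sextic CM field, or a totally definite quaternion algebra over a field of degree $5$. Then $m(X)$ contains a sequence of irrational algebraic numbers tending to $0$.
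\end{itemize}
\end{theorem}

The Euclidean spectrum consists of rational numbers. Hence part (b), together with the results of \cite{C} and \cite{SW} recalled above, gives the following.

\begin{corollary}
Let $K$ be a number field of unit rank at least two. Its Euclidean and inhomogeneous spectra coincide if and only if $K$ is not a sextic CM field.
\end{corollary}

As an illustration, take the ring of integers of $\Q(\zeta_7)$. Its successive minima are isolated rational numbers which decrease to $1/448$ (see Remark \ref{seven}). Further down, its inhomogeneous spectrum contains infinitely many irrational numbers.

The proof of Theorem \ref{main} requires no classification of closed invariant sets. We use only the fact that an infinite closed invariant set \textit{contains} a rational translate of a non-trivial invariant connected subgroup. On such a translate, $m$ is strictly larger than its infimum at all but finitely many rational points. Consequently there are infinitely many values of $m$ above the highest level $t$ for which the set $\{m\geq t\}$ is infinite.

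For Theorem \ref{low} we use points of the kind introduced by Maucourant \cite{Ma} and by Lindenstrauss and Wang \cite{LW} to produce non-homogeneous orbit closures. We show that at such a point only finitely many lattice vectors can give a small norm.

Section \ref{units} contains the algebraic preliminaries. In Section \ref{closed} we prove the facts on closed invariant sets that we need. Section \ref{small} gives Theorem \ref{low}, and Section \ref{final} gives Theorem \ref{main}.

\section{Lattices, units, definiteness}\label{units}

\begin{lemma}\label{rational}
For each lattice $\Lambda'\subset D$ there is an integer $q\geq1$ such that $N(\Lambda')\subset q^{-1}\Z$. If $x\in D$, then $m(x)$ is rational and the infimum defining it is attained. Moreover $m(x)>0$ if $x\notin\Lambda$.
\end{lemma}

\begin{proof}
The reduced norm is a polynomial with coefficients in $K$. Hence $q_0\Nrd(\Lambda')\subset\OO_{K,S}$ for some integer $q_0\geq1$. For $0\neq\alpha\in\OO_{K,S}$ the product $\prod_{v\in S}|\alpha|_v$ is the index of the ideal generated by $\alpha$. This gives the first assertion. The others follow because $x+\Lambda$ lies in a lattice and $N$ does not vanish on $D\setminus\{0\}$.
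\end{proof}

If $\gamma\in\Gamma$ and $0\neq\lambda\in\Lambda$, the numbers $N(\gamma^j\lambda)$, $j\in\Z$, are bounded away from $0$. Thus $N(\gamma)=1$. It follows that the closed sets
\[
X_t=\{x\in X:m(x)\geq t\}
\]
are $\Gamma$-invariant.

Any two lattices satisfy $q\Lambda\subset\Lambda'\subset q^{-1}\Lambda$ for some integer $q\geq 1$, and $q^{-1}\Lambda/q\Lambda$ is finite. Therefore their unit groups are commensurable.

For $v\in S$ write $D\otimes_KK_v\cong M_{n_v}(\Delta_v)$ with $\Delta_v$ a division algebra, and put $r=\sum_{v\in S}n_v$. We distinguish two hypotheses.
\begin{itemize}
\item[$(H_1)$] $r\geq3$.
\item[$(H_2)$] $S$ has one element, and $V$ is $M_2(\R)$, $M_2(\C)$ or $M_2(\HH)$.
\end{itemize}

\begin{lemma}\label{cases}
If $\Gamma$ is not virtually cyclic, then $(H_1)$ or $(H_2)$ holds.
\end{lemma}

\begin{proof}
If neither holds, then $|S|\leq2$ and every $n_v$ equals $1$. Fix $v\in S$. The homomorphism $x\mapsto\log|\Nrd x_v|_v$ is then proper on $\{x\in V:N(x)=1\}$. The group $\Gamma$ is closed and discrete in $V$, since it lies in $\Lambda\lambda^{-1}$ for any non-zero $\lambda\in\Lambda$. So $\Gamma$ maps to $\R$ with finite kernel and discrete image, and is virtually cyclic.
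\end{proof}

For a number field $F$ and a finite set $\Sigma$ of places containing the archimedean ones, we write $F_\Sigma=\prod_{v\in\Sigma}F_v$. We call $(F,\Sigma)$ \textit{admissible} if $|\Sigma|\geq3$ and every subgroup of finite index in $\OO_{F,\Sigma}^\times$ spans $F$ over $\Q$.

\begin{lemma}\label{subfield}
Let $L$ be a number field and $\Sigma'$ a finite set of places containing the archimedean ones. Suppose that a subgroup $U$ of finite index in $\OO_{L,\Sigma'}^\times$ lies in a subfield $F$. Let $\Sigma$ be the set of places of $F$ below $\Sigma'$. Then $U$ has finite index in $\OO_{F,\Sigma}^\times$, and each $v\in\Sigma$ has exactly one extension to $L$. If $F\neq L$, then $L$ is a CM field with maximal real subfield $F$.
\end{lemma}

\begin{proof}
We have $U\subset\OO_{F,\Sigma}^\times$. Comparing ranks gives $|\Sigma'|\leq|\Sigma|$. Hence the map $\Sigma'\to\Sigma$ is bijective and the index is finite.

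If $v\in\Sigma$ is finite, some $u\in U$ has $|u|_v\neq1$, so every extension of $v$ belongs to $\Sigma'$. The same is true of archimedean $v$. Thus each $v\in\Sigma$ has a single extension, whose local degree is $[L:F]$. Applying this to the archimedean places gives the last assertion.
\end{proof}

In particular, $(F,\Sigma)$ is admissible whenever $F$ is totally real and $|\Sigma|\geq3$.

\begin{proposition}\label{algebra}
Assume $(H_1)$.
\begin{itemize}
\item[(i)] There is an admissible pair $(F,\Sigma)$ with $F\subset D$ such that $V=F_\Sigma\otimes_FD$ and $\Lambda$ is commensurable with a finitely generated left $\OO_{F,\Sigma}$-submodule of $D$.
\item[(ii)] If $(D,S)$ is not definite, every subgroup of finite index in $\Gamma$ spans $D$ over $\Q$.
\end{itemize}
\end{proposition}

\begin{proof}
For a field $L$ with $K\subset L\subset D$, let $S_L$ be the set of places of $L$ above $S$. Then $V=L_{S_L}\otimes_LD$, and $\OO_{L,S_L}\Lambda$ is a lattice in $D$. So $\Gamma$ contains a subgroup of finite index of $\OO_{L,S_L}^\times$.

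(i) For each $v\in S$ choose a diagonal matrix in $M_{n_v}(\Delta_v)$ whose entries lie in $K_v^\times$ and have distinct absolute values. Since $D$ is dense in $V$, we can choose $\xi\in D$ close to all these matrices. Then the roots of the minimal polynomial of $\xi$ over $K$ have at least $n_v$ distinct absolute values in $\overline{K_v}$. Hence $L_0=K(\xi)$ satisfies
\begin{equation}\label{places}
|S_{L_0}|\geq r\geq3.
\end{equation}
Among the fields spanned by subgroups of finite index in $\OO_{L_0,S_{L_0}}^\times$, let $F$ have the least degree. Let $\Sigma$ be the set of places of $F$ below $S_{L_0}$. By Lemma \ref{subfield}, the pair $(F,\Sigma)$ is admissible and $S_{L_0}$ is the set of all places above $\Sigma$. Therefore $V=F_\Sigma\otimes_FD$, and $\OO_{L_0,S_{L_0}}\Lambda$ is finitely generated over $\OO_{F,\Sigma}$.

(ii) Among the $\Q$-spans of subgroups of finite index in $\Gamma$, let $B$ have the least dimension. It is a division subalgebra of $D$, and it is contained in all the other spans. For $g\in D^\times$ the group $g\Gamma g^{-1}$ is the unit group of $g\Lambda$, so it is commensurable with $\Gamma$. Hence $gBg^{-1}=B$. By the Cartan--Brauer--Hua theorem \cite{La}, a division subring invariant under all inner automorphisms is either central or the whole ring.

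Suppose that $B\neq D$, so that $B\subset K$. Then Lemma \ref{subfield} applies to $B\subset L$ for every field $L$ between $K$ and $D$. If $D=K$, it says that $(D,S)$ is definite.

If $D\neq K$, we first take for $L$ a maximal subfield. We obtain that $B=K$ is totally real and $[L:K]=2$, so $D$ is a quaternion algebra. Taking $L=L_0$ we obtain $|S_{L_0}|=|S|$. By \eqref{places}, every $n_v$ equals $1$. Thus $(D,S)$ is again definite.
\end{proof}

\section{Closed invariant sets for actions of units}\label{closed}

The results of this section are variants of those of Furstenberg \cite{F} and Berend \cite{B1,B2,B3}; see also \cite{McG}. We include proofs because we need them for vector spaces of any dimension, for subgroups of finite index, and in the presence of finite places.

Let $(F,\Sigma)$ be admissible. Let $E$ be a non-zero $F$-vector space of finite dimension, and put $E_\Sigma=F_\Sigma\otimes_FE$. In this section $\Lambda$ denotes a subgroup of $E$ commensurable with the $\OO_{F,\Sigma}$-span of a basis, and $X=E_\Sigma/\Lambda$. We denote by $U$ any subgroup of finite index in $\OO_{F,\Sigma}^\times$ which preserves $\Lambda$.

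We recall some standard facts (see \cite{W}). The group $X$ is compact and connected. Its rational points, that is, the points of $E/\Lambda$, are its torsion points. They are dense, and each has a finite $U$-orbit. Conversely, a point fixed by some $u\neq1$ is rational, because $u-1$ is invertible in $F$.

The dual group $\widehat X$ is identified with a subgroup of the dual space $E^*$ which spans $E^*$ over $\Q$. The annihilators of closed connected subgroups are the intersections of $\widehat X$ with $\Q$-subspaces of $E^*$. The dimension of such a subgroup is the codimension of the corresponding subspace.

For an $F$-subspace $W\subset E$, the image $T_W$ of $W_\Sigma$ in $X$ is a closed connected subgroup. It corresponds to the space of linear forms vanishing on $W$. Since $U$ spans $F$, every $U$-invariant closed connected subgroup is of the form $T_W$.

\begin{lemma}\label{maximal}
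Let $G$ be a group of automorphisms of $X$ and $Z\subset X$ a non-empty closed $G$-invariant set. Let $T$ have the largest dimension among the closed connected subgroups which have a translate in $Z$. Then $T$ is invariant under a subgroup of finite index in $G$.
\end{lemma}

\begin{proof}
Otherwise there are distinct closed connected subgroups $T_j$, of the same dimension as $T$, and points $x_j$ with $x_j+T_j\subset Z$. Let $A_j\subset E^*$ be the $\Q$-subspace corresponding to $T_j$. The set $E^*$ is countable. Passing to a subsequence, we may assume that $x_j\to x$, and that each element of $E^*$ lies either in finitely many $A_j$ or in all but finitely many.

The elements of the second kind form a subspace $A$, which is contained in $A_j$ for large $j$. The inclusion is strict, since the $A_j$ are distinct and have the same dimension. Let $T'$ be the subgroup corresponding to $A$. Comparison of Fourier coefficients shows that the Haar measures of $x_j+T_j$ converge to that of $x+T'$. Hence $x+T'\subset Z$, which contradicts the choice of $T$.
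\end{proof}

\begin{lemma}\label{blowup}
Let $Z$ be a closed $U$-invariant set which has $0$ as a limit point. Then $Z$ contains a translate of $T_W$ for some $W\neq0$.
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the preimage of $Z$ in $E_\Sigma$. There are a place $v\in\Sigma$ and points $z_j\in\widetilde Z$ which tend to $0$ and have non-zero $v$-components. By Dirichlet's theorem, the logarithmic image of $U$ is cocompact in the hyperplane of $\R^\Sigma$ given by the product formula. So we can choose $u_j\in U$ such that the $v$-component of $u_jz_j$ stays bounded and bounded away from $0$, while $|u_j|_w$ stays bounded for all $w\neq v$. A limit point of the sequence $u_jz_j$ is a non-zero vector
\[
y\in\widetilde Z\cap(F_v\otimes_FE).
\]

Let $|\cdot|$ be an absolute value defining $v$, the usual one if $v$ is archimedean. Let $Q$ be the closure of $\Q$ in $F_v$. A discrete subgroup of $F_v^\times$ has rank at most one, whereas $U$ has rank at least two. Hence there are $\eta_j\in U$ with $0<\varepsilon_j:=|\eta_j-1|\to0$. We choose $h_j\in U$ with
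\[
|h_j|\asymp\varepsilon_j^{-1/2}\ \text{ if $v$ is archimedean},\qquad
|h_j|\asymp\varepsilon_j^{-3/2}\ \text{ if $v$ is finite}.
\]
After passing to a subsequence, $h_jy$ converges in $X$ to a point $x$, and we can write
\[
h_j(\eta_j-1)y=t_jy_j,\qquad t_j\in Q,\quad y_j\to y'\neq0.
\]

Fix $t\in Q$. If $v$ is archimedean, then $|t_j|\asymp\varepsilon_j^{1/2}$. So there are integers $a_j=O(\varepsilon_j^{-1/2})$ with $a_jt_j\to t$, and
\[
|\eta_j^{a_j}-1-a_j(\eta_j-1)|=O(a_j^2\varepsilon_j^2)=O(\varepsilon_j).
\]
If $v$ is finite, then $|t_j|\to\infty$. So there are again integers $a_j$ with $a_jt_j\to t$, and the left-hand side above is at most $\varepsilon_j^2$. In both cases
\[
h_j\eta_j^{a_j}y=h_jy+a_jt_jy_j+O(\varepsilon_j^{1/2}).
\]
The left-hand side lies in $\widetilde Z$. It follows that $x+ty'\in Z$ for all $t\in Q$.

The closure of the image of $Qy'$ in $X$ is a non-trivial compact divisible group, hence connected. We conclude by Lemma \ref{maximal} with $G=U$.
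\end{proof}

In dimension one the next proof is Furstenberg's argument with difference sets, in the form given in \cite[Section 6]{GU}.

\begin{lemma}\label{torsion}
Every non-empty closed $U$-invariant set $Z$ contains a rational point.
\end{lemma}

\begin{proof}
Suppose first that $\dim_FE=1$ and that $Z$ has no rational point. Let $\Phi$ be a finite subgroup of $X$, and let $U'$ be the subgroup of finite index in $U$ which fixes $\Phi$ pointwise. Take a minimal non-empty closed $U'$-invariant set $Z'\subset Z$. It is infinite, so $0$ is a limit point of $Z'-Z'$. Lemma \ref{blowup} gives $Z'-Z'=X$.

Thus, for $\varphi\in\Phi$, the closed $U'$-invariant set $Z'\cap(Z'-\varphi)$ is not empty. By minimality, $Z'+\varphi\subset Z'$. So $Z$ contains a translate of every finite subgroup of $X$. Since the torsion points are dense, $Z=X$, a contradiction.

In general we use induction on $\dim_FE$. Let $W$ be a hyperplane of $E$. The image of $Z$ in $X/T_W$ contains a rational point, which we lift to a rational point $p\in X$. The set $(Z-p)\cap T_W$ is non-empty, closed and invariant under the stabilizer of $p$. By induction it contains a rational point, and so does $Z$.
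\end{proof}

\begin{proposition}\label{coset}
Every infinite closed $U$-invariant set $Z$ contains a coset $p+T_W$ with $p$ rational and $W\neq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{torsion}, the set of limit points of $Z$ contains a rational point $p_0$. We apply Lemma \ref{blowup} to $Z-p_0$ and the stabilizer of $p_0$. It gives $W\neq0$ for which the set $\{x\in X:x+T_W\subset Z\}$ is not empty. This set is closed and $U$-invariant, so it contains a rational point.
\end{proof}

\section{Small values in the spectrum}\label{small}

In this section we prove Theorem \ref{low}. We have $S=S_\infty$, and $D$ is a CM field or a totally definite quaternion algebra. Let $F$ be the maximal totally real subfield of $K$, with real embeddings $\sigma_1,\dots,\sigma_n$, and put $e=\dim_FD\in\{2,4\}$. Part (a) of the theorem is the case $2\leq n\leq e$, and part (b) is the case $n=e+1$.

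The algebra $V$ is $\C^n$ or $\HH^n$, and $N(x)=\prod_{i=1}^n|x_i|^2$. Choose an $F$-basis $w_1,\dots,w_e$ of $D$ such that $\Lambda\subset\bigoplus_j\OO_Fw_j$, and let $\ell_1,\dots,\ell_e$ be the dual basis. If $n=e+1$ we also put
\[
\ell_n=\ell_1+\dots+\ell_e.
\]
Each $\ell_j$ maps $\Lambda$ into $\OO_F$ and extends to a map $V\to F\otimes\R=\R^n$. Its $i$-th coordinate $\ell_{j,i}(x)$ depends only on $x_i$. We fix $A\geq1$ such that $|\ell_{j,i}(x)|\leq A|x_i|$ for all $i$, $j$ and $x$.

Let $\mathcal E$ be the set of $x\in V$ for which there are $\beta_1,\dots,\beta_n\in\frac12+\OO_F$ with
\[
\ell_{j,i}(x)=\sigma_i(\beta_j)\qquad(1\leq i,j\leq n,\ i\neq j).
\]
This set is invariant under translation by $\Lambda$. For $x\in\mathcal E$ the $\beta_j$ are unique, and we put
\[
\delta_j(x)=\ell_{j,j}(x)-\sigma_j(\beta_j).
\]

\begin{lemma}\label{trap}
There is $c_0>0$ such that, for all $x\in\mathcal E$ and $\lambda\in\Lambda$:
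\begin{itemize}
\item[(i)] $N(x-\lambda)>0$;
\item[(ii)] if $N(x-\lambda)\leq c_0$, then $|x_j-\lambda_j|\leq|\delta_j(x)|$ for $1\leq j\leq n$.
\end{itemize}
Consequently $m>0$ on $\mathcal E$, and the infimum defining $m(x)$ is attained whenever $x\in\mathcal E$ and $m(x)<c_0$.
\end{lemma}

\begin{proof}
Put $y=x-\lambda$, fix $j$, and let $\alpha=\beta_j-\ell_j(\lambda)$. Since $2\alpha$ is a non-zero algebraic integer, $\prod_i|\sigma_i(\alpha)|\geq2^{-n}$. On the other hand,
\[
\sigma_i(\alpha)=\ell_{j,i}(y)\quad(i\neq j),\qquad
\sigma_j(\alpha)=\ell_{j,j}(y)-\delta_j(x).
\]
With $\kappa=(2A)^{-n}$ we obtain
\begin{equation}\label{product}
\kappa\leq\bigl(|y_j|+|\delta_j(x)|\bigr)\prod_{i\neq j}|y_i|.
\end{equation}
As $n\geq2$ and $j$ is arbitrary, no $y_i$ vanishes. This is (i).

Let $c_0=\kappa^2/4$. If $N(y)\leq c_0$, then $\prod_i|y_i|\leq\kappa/2$. Multiplying \eqref{product} by $|y_j|$ gives $2|y_j|\leq|y_j|+|\delta_j(x)|$, which is (ii). For a given $x$ only finitely many $\lambda$ satisfy the inequalities in (ii), and the last assertion follows.
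\end{proof}

We now consider the affine subspace
\[
P=\bigl\{x\in V:\ \ell_{j,i}(x)=\tfrac12\ \text{ for }j\leq\min(n,e),\ i\neq j\bigr\}.
\]

\begin{lemma}\label{dense}
If $n\leq e$ then $P\subset\mathcal E$. If $n=e+1$ then $P\cap\mathcal E$ is dense in $P$. In both cases $m$ takes arbitrarily small values on $P\cap\mathcal E$.
\end{lemma}

\begin{proof}
For the first assertion we take all $\beta_j$ equal to $\frac12$.

Let $n=e+1$. The numbers $\ell_{i,i}(x)$, $i\leq e$, are coordinates on $P$. Suppose that
\[
\ell_{i,i}(x)=\sigma_i(\alpha)+1-\tfrac e2\qquad(i\leq e)
\]
for some $\alpha\in\OO_F$. Then $\ell_{n,i}(x)=\sigma_i(\alpha+\frac12)$ for $i\neq n$, so $x\in\mathcal E$. By strong approximation, the image of $\OO_F$ under $(\sigma_1,\dots,\sigma_{n-1})$ is dense in $\R^{n-1}$. This proves the second assertion.

Every character of $X$ has the form
\[
x\mapsto\exp\Bigl(2\pi\sqrt{-1}\,\Tr\sum_{j\leq e}\alpha_j\ell_j(x)\Bigr),\qquad\alpha_j\in F.
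\]
For each $j\leq e$, at least one of the coordinates $\ell_{j,i}$ is free on $P$. If the character is constant on $P$, then $\sigma_i(\alpha_j)=0$ for this $i$, and so $\alpha_j=0$. Hence the images of $P$ and of $P\cap\mathcal E$ are dense in $X$. In particular they come arbitrarily close to $0$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
(a) The functions $\delta_j$ are bounded on bounded subsets of $P$. By Lemma \ref{trap}, on such a subset only finitely many $\lambda$ can satisfy $N(x-\lambda)\leq c_0$. So $\min(m,c_0)$ is locally the minimum of finitely many continuous functions, and it is continuous on $P$. It is positive by Lemma \ref{trap}, and its infimum is $0$ by Lemma \ref{dense}. Since $P$ is connected, $m(P)$ contains an interval $(0,c]$. Finally $m(0)=0$.

(b) Let $y\in\mathcal E$. The numbers $2\ell_{j,i}(y)$ with $i\neq j$ are algebraic integers. So are the numbers $2\ell_{i,i}(y)$ with $i\leq e$, by the relation $\ell_n=\ell_1+\dots+\ell_e$. We have
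\[
N(y)=\prod_{i=1}^n\ \sum_{j,k\leq e}\sigma_i(g_{jk})\,\ell_{j,i}(y)\,\ell_{k,i}(y),
\]
where $g_{jk}=\frac12(w_j\bar w_k+w_k\bar w_j)\in F$. Hence there is an integer $q\geq1$ such that $qN(y)$ is an algebraic integer for every $y\in\mathcal E$.

By Lemmas \ref{trap} and \ref{dense}, there are points $x\in\mathcal E$ at which $m(x)$ is positive and arbitrarily small. Suppose that $m(x)<\min(c_0,1/q)$. Then $m(x)=N(x-\lambda)$ for some $\lambda\in\Lambda$, and $x-\lambda\in\mathcal E$. Thus $qm(x)$ is an algebraic integer in the interval $(0,1)$, and it cannot be rational.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It suffices to find a rational number $M_\infty\geq0$, positive exactly in the definite case, such that
\begin{itemize}
\item[(A)] $X_t$ is finite for every $t>M_\infty$;
\item[(B)] $m(x)>M_\infty$ for infinitely many $x\in X$.
\end{itemize}
Indeed, (A) and (B) show that the values of $m$ above $M_\infty$ form an infinite decreasing sequence tending to $M_\infty$, and that each is taken on a finite set. The group $\Gamma$ is infinite, so a point of such a set is fixed by some $\gamma\neq1$. This point is rational, because $\gamma-1$ is invertible in $D$. Lemma \ref{rational} gives the remaining assertions.

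\subsection{The case when $(D,S)$ is not definite}

We take $M_\infty=0$. Then (B) follows from Lemma \ref{rational}. Since $0\notin X_t$ for $t>0$, property (A) will follow if we show that an infinite $X_t$ equals $X$. By Lemma \ref{cases} there are two possibilities.

Assume $(H_1)$. By Propositions \ref{algebra}(i) and \ref{coset}, an infinite $X_t$ contains a translate of a non-trivial closed connected subgroup $T$. By Lemma \ref{maximal} we may suppose that $T$ is invariant under a subgroup of finite index in $\Gamma$. This subgroup spans $D$, by Proposition \ref{algebra}(ii). Hence $\widehat X\otimes\Q$ is a right $D$-module, and the annihilator of $T$ spans a proper submodule. The module has the same dimension over $\Q$ as $D$, so it is simple. Therefore $T=X$.

Assume $(H_2)$. Here $X$ is a torus, and we use the following result.

\begin{theorem}[Benoist and Quint \cite{BQ}]\label{bq}
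Let $H$ be a finitely generated subgroup of $SL(d,\Z)$, $d\geq2$. Assume that its Zariski closure is semisimple without compact factors and acts strongly irreducibly on $\R^d$. Then every infinite closed $H$-invariant subset of $\R^d/\Z^d$ is the whole torus.
\end{theorem}

Earlier theorems of this kind are in \cite{GS,GU,Mu}. The one in \cite{GU}, for strongly irreducible semigroups with a proximal expanding element, is enough when $V=M_2(\R)$.

Let $G\subset V$ be the group of elements of reduced norm one, that is, $SL_2(\R)$, $SL_2(\C)$ or $SL_2(\HH)$. The groups
\[
\{\gamma\in G:\gamma\Lambda=\Lambda\}\quad\text{and}\quad\{\gamma'\in G:\Lambda\gamma'=\Lambda\}
\]
are arithmetic lattices in $G$. Hence they are finitely generated and, by Borel's density theorem, Zariski dense. Let $H$ be the group of all the maps $x\mapsto\gamma x\gamma'$. It preserves $X_t$. The identity component of its Zariski closure is the image of $G\times G$.

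Since $G$ spans $V$ over $\R$, a subspace invariant under $G\times G$ is a two-sided ideal of the simple algebra $V$. So the action is strongly irreducible, and Theorem \ref{bq} shows that an infinite $X_t$ equals $X$.

\subsection{The definite case}

Let $F$ be the maximal totally real subfield of $K$, and let $\Sigma$ be the set of places of $F$ below $S$. Hypothesis $(H_2)$ cannot hold, so $|\Sigma|=r\geq3$ and $(F,\Sigma)$ is admissible. Moreover $V=F_\Sigma\otimes_FD$, and $\Lambda$ is a finitely generated $\OO_{F,\Sigma}$-module. Thus Section \ref{closed} applies with $E=D$.

For $v\in\Sigma$, the formula $\|y\|_v=|y\bar y|_v^{1/2}$ defines a norm on the $F_v$-vector space $D_v=D\otimes_FF_v$, because $D_v$ is a division algebra. This norm is Euclidean when $v$ is real. We have
\[
N(y)=\prod_{v\in\Sigma}\|y_v\|_v^2.
\]
For a non-zero $F$-subspace $W\subset D$, write $W_v=W\otimes_FF_v$ and put
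\[
N_W(y)=\prod_{v\in\Sigma}\dist(y_v,W_v)^2,\qquad
m_W(x)=\inf_{\lambda\in\Lambda}N_W(x-\lambda).
\]
Since $N_W(y)$ is the minimum of $N$ on $y+W_\Sigma$, we have
\begin{equation}\label{infimum}
m_W(x)=\inf\{m(z):z\in x+T_W\}.
\end{equation}
For CM fields, the values of $m$ along such cosets were studied in \cite{SW}. What matters for us is the strict inequality in the following lemma.

\begin{lemma}\label{gain}
Let $p$ be a rational point and $W\neq0$. Then $m_W(p)$ is rational, and it is positive if $p\notin T_W$. Moreover,
\[
m(x)>m_W(p)
\]
for all but finitely many of the infinitely many rational points $x\in p+T_W$.
\end{lemma}

\begin{proof}
The quadratic form $y\bar y$ is totally positive definite, so $D=W\oplus W^\perp$. Let $\pi$ and $\pi^\perp$ be the two projections. They are $F$-linear, hence bounded on each $D_v$. For $y\in D$ put $a=\pi(y)$ and $b=\pi^\perp(y)$.

At a real place, $\dist(y,W_v)=\|b\|_v$. At a finite place, if $b\neq0$, the ratio $\dist(y,W_v)^2/\|b\|_v^2$ is an integral power of the cardinality of the residue field. It lies between a fixed positive constant and $1$. So $N_W(y)/N(b)$ belongs to a fixed finite set of positive rational numbers.

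We represent $p$ by an element of $D$. When $y$ runs through $p+\Lambda$, the element $b$ stays in a lattice of $D$. By Lemma \ref{rational}, the numbers $N_W(y)$ are rational with bounded denominators. Thus their infimum $m_W(p)$ is attained and rational. It vanishes only if $p+\Lambda$ meets $W$.

To prove the last assertion, let $\rho$ be the product of $\|y\|_v^2$ over the finite places $v\in\Sigma$. At these places $\|y\|_v\geq\dist(y,W_v)$, and $\|y\|_v$ is at least a fixed positive multiple of $\|a\|_v$. Hence
\begin{equation}\label{pythagoras}
\begin{split}
N(y)&=\rho\prod_{v\text{ real}}\bigl(\|a\|_v^2+\|b\|_v^2\bigr)\\
&\geq\rho\prod_{v\text{ real}}\|b\|_v^2+\rho\prod_{v\text{ real}}\|a\|_v^2
\ \geq\ N_W(y)+cN(a),
\end{split}
\end{equation}
where $c>0$ does not depend on $y\in D$.

The rational points of $p+T_W$ are the points $x=p+w$, where $w$ runs through the infinite group $W/(W\cap\Lambda)$. The group $\pi(\Lambda)$ contains $W\cap\Lambda$ with finite index. So, with finitely many exceptions, $\pi(x)\notin\pi(\Lambda)$. For such $x$, Lemma \ref{rational} shows that $N(\pi(x-\lambda))$ is bounded below by a positive number independent of $\lambda\in\Lambda$. Applying \eqref{pythagoras} to $y=x-\lambda$ gives $m(x)>m_W(x)=m_W(p)$.
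\end{proof}

We define
\begin{equation}\label{limit}
M_\infty=\sup\{m_W(p):\ W\neq0,\ p\text{ rational}\}.
\end{equation}
This number is finite because $m$ is bounded. It is positive by Lemma \ref{gain}, applied to $W=F$ and a rational point outside $T_W$.

Suppose that $X_t$ is infinite. By Proposition \ref{coset} it contains a coset $p+T_W$ with $p$ rational and $W\neq0$. Then \eqref{infimum} gives
\begin{equation}\label{level}
t\leq m_W(p)\leq M_\infty.
\end{equation}
This proves (A).

Next we show that the supremum in \eqref{limit} is attained. Take pairs $(W_j,p_j)$ with $m_{W_j}(p_j)\to M_\infty$. Fix a real place $v$ and unit vectors $y_j\in(W_j)_v$. We may assume that $p_j\to x$ in $X$ and $y_j\to y$ in $D_v$. By upper semicontinuity and \eqref{infimum},
\[
m(x+sy)\geq\limsup_j m(p_j+sy_j)\geq M_\infty\qquad(s\in\R).
\]
So $X_t$ is infinite for $t=M_\infty$, and \eqref{level} gives a pair with $m_W(p)=M_\infty$.

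Lemma \ref{gain}, applied to this pair, shows that $M_\infty$ is rational and that (B) holds. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{seven}
Let $\zeta=\zeta_7$, $D=\Q(\zeta)$ and $\Lambda=\OO_F\oplus\OO_F\zeta$, where $F$ is the cubic field of discriminant $49$. Since $\OO_F$ is principal, each $F$-line $W$ is spanned by an element $w=\gamma+\delta\zeta$ with coprime $\gamma,\delta\in\OO_F$. For $y=\alpha+\beta\zeta$ we have
\[
\pi^\perp(y)=\frac{w\,(\zeta-\bar\zeta)(\beta\gamma-\alpha\delta)}{2w\bar w},\qquad
N_W(y)=\frac{7\,N_{F/\Q}(\beta\gamma-\alpha\delta)^2}{64\,N(w)}.
\]
The map $y\mapsto\beta\gamma-\alpha\delta$ sends $\Lambda$ onto $\OO_F$, and the Euclidean minimum of $F$ is $1/7$ by \cite{D}. Hence the supremum in \eqref{limit} is attained for $w=1$, and
\[
M_\infty=\frac{7}{64\cdot49}=\frac1{448}.
\]
\end{remark}

\end{document}
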